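\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\one}{\mathbf 1}

\title[Coverings of graph groupoids]{Coverings of graph groupoids and isomorphism of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_V$ and $G_W$ be the groupoids of finite strongly connected graphs
which are not cycles. We show that every covering $G_V\to G_W$ has finite
degree and, up to isomorphism, comes from a covering of graphs. For each
degree we give a necessary and sufficient homological condition for a
covering to exist. We deduce that $C^*(V)\cong C^*(W)$ if and only if each
of the two groupoids covers the other, and that these groupoids form exactly
two commensurability classes. We also determine when $G_V$ is an action
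groupoid of $G_W$, and prove that a fibration $G_V\to G_W$ always exists.
\end{abstract}

\maketitle

\S 1. INTRODUCTION

\bigskip

Deaconu, Kumjian and Ramazan showed in \cite{DKR} that an open surjective
morphism $G\to H$ of \'etale groupoids with amenable kernel presents
$C^*_r(G)$ as the C*-algebra of a Fell bundle over $H$. Coverings give
abelian Fell bundles, and up to a twist they give all the saturated ones.
Graph morphisms are one of their main sources of examples. This leaves the
existence problem: given two graphs, when is there a fibration, or a
covering, from the groupoid of one to the groupoid of the other?

For isomorphisms the answer is known. R\o rdam \cite{Ro} classified the
simple Cuntz--Krieger algebras by the group $K_0$ and the class of the unit.
Matsumoto \cite{Ma} and Matsumoto and Matui \cite{MM} proved that their
groupoids are classified by the same data together with the sign of a
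determinant. Because of this sign, isomorphism of the algebras is strictly
weaker than isomorphism of the groupoids.

The main result of this paper, Theorem 4.2, solves the existence problem for
finite strongly connected graphs. Fibrations always exist. Coverings of
degree $n\ge2$ are governed by a pair of maps, a pull-back and a transfer,
between the complexes which compute the K-theory. When the $K_0$-groups are
finite and $n\ge3$, the condition is that there be a unit-preserving
injection $i:K_0(C^*(W))\to K_0(C^*(V))$ and a surjection $p$ in the
opposite direction with $pi=n$. The sign of the determinant plays no role.
As a consequence, R\o rdam's relation has a description in terms of the
groupoids alone: $C^*(V)\cong C^*(W)$ exactly when $G_V$ and $G_W$ cover each
other. We also obtain an analogue of Leighton's theorem \cite{L} on common
coverings of graphs.

The closest earlier work, apart from \cite{MM}, is in symbolic dynamics.
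Nasu \cite{N} studied constant-to-one maps defined by graph morphisms, and
Boyle, Marcus and Trow \cite{BMT} related resolving maps to the dimension
group. Those papers concern maps which commute with given shifts, so the
entropies must agree. A groupoid morphism need not respect the shifts.
Boyle and Sullivan \cite{BS} classified finite group extensions up to
equivariant flow equivalence by matrices over group rings. We use their
point of view, with the ring spanned by the permutation matrices in place of
the group ring. Our passage to positive matrices follows the method of
Franks \cite{Fr}.

The scope of the results is limited to the graphs just described. We do not
solve the existence problem for general \'etale groupoids, and the proofs
depend on the classification in \cite{MM}.

In \S 2 we fix notation, and in \S 3 we show that coverings come from
graphs. The existence theorem is proved in \S 4. The last section contains
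the applications, including one to abelian Fell bundles.

\bigskip

\S 2. GRAPH GROUPOIDS AND THEIR MORPHISMS

\bigskip

Call a directed graph $V$ {\em admissible} if it is finite and strongly
connected, has an edge, and is not a single cycle. An edge $e$ goes from
$o(e)$ to $t(e)$. Let $X_V$ be the Cantor set of infinite paths
$e_1e_2\cdots$, let $\sigma$ be the shift, and let $Z(\mu)$ be the set of
paths beginning with $\mu$. The groupoid
\[G_V=\{(x,k-l,y)\in X_V\times\Z\times X_V\mid \sigma^kx=\sigma^ly\}\]
is \'etale, amenable, minimal and topologically principal, and
$C^*_r(G_V)=C^*(V)$. Its topology has a basis of bisections
$Z(\mu,\nu)=\{(\mu y,|\mu|-|\nu|,\nu y)\}$, where $t(\mu)=t(\nu)$.

Let $A_V(v,v')$ be the number of edges from $v$ to $v'$, and put
$d_V=I-A_V^t$. We regard
\[C_V=\bigl(\Z^{V^0}\xrightarrow{\ d_V\ }\Z^{V^0}\bigr)\]
as a chain complex in degrees $1$ and $0$. Then $H_0(V):=\coker d_V$ is
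$K_0(C^*(V))$, and the class $u_V$ of $\one=(1,\dots,1)$ is the class of the
unit. By a {\em complex} we mean a complex of finitely generated free abelian
groups in degrees $1$ and $0$, with both terms of the same rank.

\noindent{\bf 2.1 Facts}. Let $V$ and $W$ be admissible.
\begin{itemize}
\item[1.] $C^*(V)\cong C^*(W)$ if and only if
$(H_0(V),u_V)\cong(H_0(W),u_W)$; see \cite{Ro}.
\item[2.] $G_V\cong G_W$ if and only if $(H_0(V),u_V)\cong(H_0(W),u_W)$ and
$\det d_V=\det d_W$; see \cite[Theorem 3.6]{MM}.
\item[3.] For any two complexes, every homomorphism between the groups $H_0$
is induced by a chain map, and every isomorphism by a homotopy equivalence.
\end{itemize}
The first two are usually stated for $0$--$1$ matrices. Passing to the edge
matrix changes neither the groupoid nor the invariants. For the third, a
complex of free abelian groups is determined up to homotopy by its homology,
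and here $H_1$ is free of the same rank as $H_0$.

\noindent{\bf 2.2 Definition}. Let $\pi:G\to H$ be a continuous morphism of
\'etale groupoids. It has {\em lifting} if, whenever $x\in G^0$ and
$\gamma\in H$ satisfy $\pi(x)=s(\gamma)$, some $g\in G$ has $s(g)=x$ and
$\pi(g)=\gamma$. It has {\em unique lifting} if $g$ is always unique. As in
\cite{DKR}, a {\em fibration} is an open surjective morphism with lifting,
and a {\em covering} is an open surjective morphism with unique lifting. A
covering has {\em degree} $n$ if every unit of $H$ has exactly $n$ preimages.

If $\pi$ has unique lifting, then $H$ acts on $G^0$ by $\gamma\cdot x=r(g)$.
The map $(\pi,s):G\to H\ltimes G^0$ is a continuous bijection of spaces
\'etale over $G^0$, so it is an isomorphism. Thus morphisms with unique
lifting are the same as presentations of $G$ as an action groupoid of $H$,
where the anchor map need not be open.

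A graph morphism $\phi:U\to W$ induces a map of paths, again written $\phi$,
and a morphism $\pi_\phi(x,k,y)=(\phi x,k,\phi y)$. Say that $\phi$ is
{\em in-surjective} if for each vertex $v$ it maps the edges ending at $v$
onto the edges ending at $\phi(v)$. Define {\em in-bijective},
{\em out-surjective} and {\em out-bijective} in the same way. A {\em graph
covering} is a morphism which is in-bijective and out-bijective. Over a
strongly connected graph its vertex fibers have a common size, its degree.

\noindent{\bf 2.3 Lemma}. Let $\phi:U\to W$ be a morphism of admissible
graphs. If $\phi$ is in-bijective, then $\pi_\phi$ has unique lifting. If
$\phi$ is in-surjective and out-surjective, then $\pi_\phi$ is a fibration
with amenable kernel. If $\phi$ is a graph covering of degree $n$, then
$\pi_\phi$ is a covering of degree $n$.

{\em Proof}. Let $\gamma=(\mu y,|\mu|-|\nu|,\nu y)$ and $\phi x=\nu y$. Write
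$x=\tilde\nu\tilde y$ with $|\tilde\nu|=|\nu|$. If $\phi$ is in-surjective,
we can lift $\mu$ backwards from the first vertex of $\tilde y$, and this
lifts $\gamma$. The ranges of two lifts have the same image and eventually
agree, so they are equal when $\phi$ is in-bijective.

If $\phi$ is out-surjective, then $\phi:X_U\to X_W$ is onto and $\pi_\phi$
maps $Z(\mu,\nu)$ onto $Z(\phi\mu,\phi\nu)$. So $\pi_\phi$ is open, and it is
onto if it has lifting. The kernel is an open subgroupoid of the amenable
groupoid $G_U$. For a graph covering, the lifts of an infinite path
correspond to the lifts of its first vertex. $\Box$

\noindent{\bf 2.4 Remark}. The condition on incoming edges cannot be dropped,
and it should be added to the hypotheses of \cite[Proposition 4.2]{DKR}. Let
$W$ have one vertex and three loops $a,b,c$, and let $U^0=\{0,1\}$. From
each vertex $j$ of $U$ draw an $a$-edge to $j$, a $b$-edge to $0$ and a
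$c$-edge to $1$. The labelling $\phi:U\to W$ is out-bijective, but
$(ba^\infty,0,ca^\infty)$ is not in the image of $\pi_\phi$.

\bigskip

\S 3. COVERINGS COME FROM GRAPHS

\bigskip

A morphism $G_V\to G_W$ need not preserve the integer coordinate. The next
result shows that, for a covering, this can be arranged by changing the
graphs. The construction of the graph $U$ is the classical Markov coding of
an open positively expansive map, due to Parry \cite{P}. What has to be
proved first is the expansiveness.

\noindent{\bf 3.1 Proposition}. Let $V$ and $W$ be admissible, and let
$\pi:G_V\to G_W$ have unique lifting. Then there are admissible graphs $U$
and $W'$, an in-bijective morphism $\phi:U\to W'$, and isomorphisms
$G_U\cong G_V$ and $G_{W'}\cong G_W$ which carry $\pi_\phi$ to $\pi$. If $\pi$
is a covering, then it has finite degree and $\phi$ may be taken to be a
graph covering.

{\em Proof}. Put $X=X_V$ and let $h:X\to X_W$ be the restriction of $\pi$.
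Using the action of $G_W$ on $X$, define
\[\tau x=(\sigma h(x),-1,h(x))\cdot x,\qquad
\tau_ex=(eh(x),1,h(x))\cdot x,\]
the latter for each edge $e$ of $W$ such that $h(x)$ starts at $t(e)$. Then
$h\tau=\sigma h$, and $\tau_e$ is the inverse of the restriction of $\tau$ to
$h^{-1}(Z(e))$.

The element of $G_V$ which lifts $(\sigma h(x),-1,h(x))$ at $x$ depends
continuously on $x$. Hence $X$ has a finite partition $\mathcal P$ into
cylinders $Z(\mu)$, with $|\mu|\ge1$, on each of which $\tau$ has the form
$\mu y\mapsto\nu y$ and the first edge of $h$ is constant. The
$\mathcal P$-itinerary of $x$ under $\tau$ determines $h(x)$.

We claim that it determines $x$. Suppose that two different points have the
same itinerary. Write them as $\omega y$ and $\omega y'$, where $y$ and $y'$
have different first edges. Assume that $\tau^k(\omega z)=\omega_kz$ for some
path $\omega_k$ and all $z$ starting at $t(\omega)$; this is true for $k=0$.
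Since $\omega_ky$ and $\omega_ky'$ lie in one atom $Z(\mu)$, the path $\mu$ is
a prefix of $\omega_k$. So $\tau^k(Z(\omega))\subset Z(\mu)$, and
$\tau^{k+1}$ has the same form on $Z(\omega)$. By induction all points of
$Z(\omega)$ have the same itinerary, and $h$ is constant on $Z(\omega)$.

By minimality, $X$ is covered by the ranges of finitely many compact open
bisections with sources in $Z(\omega)$. The image of each under $\pi$ is a
compact subset of a single source fiber of $G_W$, hence finite. So $h(X)$ is
finite. But $h(X)$ is invariant and the orbits of $G_W$ are infinite. This
proves the claim.

By compactness, the mesh of
$\mathcal P_m=\mathcal P\vee\dots\vee\tau^{-(m-1)}\mathcal P$ tends to $0$.
Choose $m$ so that, for every $e$, the $\mathcal P$-atom of $\tau_ex$ depends
only on the $\mathcal P_m$-atom $[x]$ of $x$. Then $\tau_e$ maps each atom
$P$ of $\mathcal P_m$ in its domain into a single atom $\tau_e[P]$. Let $U$
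have these atoms as vertices, and an edge $(e,P)$ from $\tau_e[P]$ to $P$ for
each such pair. The morphism $\phi:U\to W$, $\phi(e,P)=e$, is in-bijective.

The map which sends $x$ to the path with $k$-th edge $(h(x)_k,[\tau^kx])$ is
continuous, and injective by the claim. It is onto $X_U$: a path
$(e_k,P_k)_{k\ge1}$ is the image of any point in the decreasing intersection
of the nonempty compact sets $\tau_{e_1}\cdots\tau_{e_k}(P_k)$. It
intertwines the maps $\tau_e$, and the elements $(ey,1,y)$ generate $G_W$.
Thus $G_V\cong G_W\ltimes X\cong G_U$ over $G_W$.

The graph $U$ has no sinks and no sources, so every vertex can be reached
from a cycle. By minimality, every vertex leads to every cycle. So $U$ is
strongly connected, and it is not a cycle because $X_U$ is infinite. This
proves the first assertion, with $W'=W$.

Now let $\pi$ be a covering. A lift to $U$ of a finite path in $W$ is
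determined by its last vertex, so the fibers of $h$ have at most $|U^0|$
points. The number $|h^{-1}(y)|$ is constant on orbits, and it is lower
semicontinuous because $h$ is open. By minimality it is a constant $n$. An
open $n$-to-one map of compact Hausdorff spaces is a covering map, and over
a Cantor set it is trivial. So we may write $X=X_W\times\{1,\dots,n\}$ and
\[\tau_e(y,j)=(ey,\gamma(ey)j),\]
with $\gamma:X_W\to S_n$ locally constant.

Replace $W$ by a higher edge graph $W'$ for which $\gamma$ depends only on
the first edge. This does not change the shift or the groupoid. Let $U$ now
have vertex set $W'^0\times\{1,\dots,n\}$ and edges $(e,j)$ from
$(o(e),\gamma(e)j)$ to $(t(e),j)$. Then $U\to W'$ is a graph covering, and
$X_U\cong X$ equivariantly. As before, $U$ is admissible. $\Box$

\bigskip

\S 4. THE EXISTENCE THEOREM

\bigskip

\noindent{\bf 4.1 Definition}. Let $V$ and $W$ be admissible. A
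{\em pull-back} is a chain map $i:C_W\to C_V$ such that $i_*u_W=u_V$ and $i$
is injective on $H_1(\,\cdot\,;\Z/\ell)$ for every prime $\ell$. A
{\em transfer of degree} $n$ for $i$ is a chain map $p:C_V\to C_W$ which is
surjective on $H_0$, together with a homotopy $k$ such that
\[pi-n=dk+kd.\]

Degree two needs one more condition. Recall that $\Cone(i)$ consists of pairs
$(a,b)\in C_V\oplus C_W$, with the degree of $b$ raised by one and with
$\partial(a,b)=(da+ib,-db)$. If $n=2$, then $(a,b)\mapsto pa+kb$ is a chain
map
\[\Phi:\Cone(i)\otimes\Z/2\longrightarrow C_W\otimes\Z/2.\]
We call the transfer {\em exact} if $\Phi$ is a quasi-isomorphism. In other
words, $C_W\to C_V\to C_W$ with the null-homotopy $k$ is a cofiber sequence
modulo $2$.

The existence of such data depends only on the homotopy types of the two
complexes, with their marked classes in $H_0$. For exactness, note that if
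$a$ and $b$ are inverse homotopy equivalences, then the homotopy from $2ba$
to $2$ may be chosen to vanish modulo $2$.

\noindent{\bf 4.2 Theorem}. Let $V$ and $W$ be admissible graphs.
\begin{itemize}
\item[1.] There is a fibration $G_V\to G_W$ with amenable kernel.
\item[2.] $G_V$ is isomorphic to an action groupoid of $G_W$ if and only if
there is a pull-back.
\item[3.] For $n\ge3$, there is a covering $G_V\to G_W$ of degree $n$ if and
only if there is a pull-back with a transfer of degree $n$.
\item[4.] There is a covering $G_V\to G_W$ of degree $2$ if and only if there
is a pull-back with an exact transfer of degree $2$.
\end{itemize}

Coverings of degree one are isomorphisms, and by Proposition 3.1 there are
no coverings of infinite degree. So the theorem and Fact 2.1.2 account for
all cases. The proof uses two lemmas. The first turns homotopy data into a
block matrix, and the second makes the matrix come from a graph.

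Let $\Lambda'_n$ be the ring of integer $n\times n$ matrices $\lambda$ whose
row sums all have the same value $\ep(\lambda)$. Let $\Lambda_n$ be the
subring in which the column sums also equal $\ep(\lambda)$. The map $\ep$ is
a ring homomorphism, and we apply it entrywise to block matrices. Let
$S:\Z^w\to(\Z^n)^w$ repeat each coordinate $n$ times. For integer matrices
$\Delta$ and $D$ of sizes $nw$ and $w$, the equation $\Delta S=SD$ says that
$\Delta\in M_w(\Lambda'_n)$ and $D=\ep(\Delta)$. If also $S^t\Delta=DS^t$,
then $\Delta\in M_w(\Lambda_n)$, and conversely.

\noindent{\bf 4.3 Lemma}. Suppose that there is a pull-back with a transfer of
degree $n\ge2$, which is exact if $n=2$. Then there are $w$,
$\Delta\in M_w(\Lambda_n)$ and $u\in\Z^w$ such that
\[(\coker\ep(\Delta),[u])\cong(H_0(W),u_W),\qquad
(\coker\Delta,[Su])\cong(H_0(V),u_V).\]
If there is only a pull-back, the same holds with $\Lambda'_n$ in place of
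$\Lambda_n$, for some $n\ge2$.

{\em Proof}. Put $L=C_W$ and $M=C_V$. We modify $L,M,i,p$ without changing
their homotopy types. For a free abelian group $F$ let $E(F)$ be the
contractible complex $F\xrightarrow{1}F$.

{\em Step 1.} Add $E(L_1)$ to $M$. Keep $i$, and extend $p$ to the new summand
by $1$ in degree $1$ and by $d$ in degree $0$. Now $p_1$ is onto. So is
$p_0$, since its image contains $dL_1$ and maps onto $H_0(L)$.

{\em Step 2.} Choose $\kappa:L_0\to M_1$ with $p_1\kappa=k$, and replace $i$ by
$i-d\kappa-\kappa d$. Now $pi=n$, and we replace $k$ by $0$. The isomorphism
$(a,b)\mapsto(a+\kappa b,b)$ from the old cone to the new one respects
$\Phi$.

{\em Step 3.} Add $E(L_0)$ to $M$ and extend $p$ by zero. Give $i$ a new
component, equal to $d$ in degree $1$ and to $1$ in degree $0$. Then $i_0$ is
split injective. Also $i_1$ is injective modulo every prime $\ell$, because
an element of its kernel is a cycle of $L\otimes\Z/\ell$ killed by the
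pull-back. Hence $i_1$ is split injective. Steps 1 and 3 change the cone by
quasi-isomorphisms which respect $\Phi$, so exactness has been preserved.

If there is only a pull-back, we perform Step 3 alone and add a contractible
summand so that the rank of each $M_m$ is $n$ times the rank of $L_m$, for
some $n\ge2$. In suitable bases both $i_0$ and $i_1$ are then equal to $S$,
and we let $\Delta$ be the differential of $M$. This proves the last
assertion.

{\em Step 4.} Let $w$ be the rank of $L_0$ and $L_1$. Add $E(\Z^w)$ to $M$,
extending $i$ and $p$ by zero. In degree $m$, choose a section of $p_m$ with
values in the old summands, and add to it an isomorphism of $L_m$ with the
new summand. The result is a section $q$ of $p_m$ such that
$(q,i_m):L_m\oplus L_m\to M_m$ is injective modulo every prime. Therefore
\[M_m=q(L_m)\oplus i_m(L_m)\oplus N_m.\]
Replacing each $z\in N_m$ by $z-qp_mz$, we may assume that $p_m(N_m)=0$.

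Consider diagrams $(L',M',i',p')$ of free abelian groups with $p'i'=n$. Let
$T=(\Z,\Z^2)$, with $i'(y)=(0,y)$ and $p'(x,y)=x+ny$, and let $T_0=(0,\Z)$. We
have shown that in each degree our diagram is isomorphic to
$T^w\oplus T_0^b$. The number $b$ is the same in both degrees.

{\em Step 5, for $n\ge3$.} The diagram $(\Z,\Z^n,S,S^t)$ is isomorphic to
$T\oplus T_0^{n-2}$, as one sees from the basis $e_1$, $\one$, $e_j-e_1$
$(3\le j\le n)$. Adding the contractible complexes $T\xrightarrow{1}T$ and
$T_0\xrightarrow{1}T_0$ increases $w$ and $b$ independently. So we can arrange
that $b=(n-2)w$. In suitable bases we then have $i=S$ and $p=S^t$ in both
degrees. Let $\Delta$ be the differential of $M$, and let $u$ represent
$u_W$.

{\em Step 5, for $n=2$.} The chain map $\theta=ip-1$ is an involution of $M$,
so $M$ is a complex of modules over $R=\Z[\Z/2]$. The diagram $T$ gives the
module $R$, and $T_0$ gives the sign module. Moreover $i$ identifies $L$ with
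the fixed subcomplex $M^\theta$.

The Tate cohomology of $M_m$ vanishes in even degrees. In odd degrees it is
$\ker p_m/(1-\theta)M_m$. Checking on $T$ and $T_0$, we see that reduction
modulo $2$ identifies this group with $\ker\bar p_m/\operatorname{im}\bar
\imath_m$, where a bar denotes reduction. Since $\bar\imath$ is injective and
$\bar p$ is surjective, exactness says that the complex
$\ker\bar p/\operatorname{im}\bar\imath$ is acyclic. So $d:M_1\to M_0$ is an
isomorphism on Tate cohomology.

Let $F_0=R^{w+b}\to M_0$ be the surjection which is the identity on $R^w$ and
the quotient map onto each sign summand. Its kernel $K$ is $\Z^b$ with the
trivial action. Let $F_1$ be the fibered product of $M_1$ and $F_0$ over
$M_0$. The exact sequence
\[0\to F_1\to M_1\oplus F_0\to M_0\to0\]
shows that $F_1$ has zero Tate cohomology. Every $R$-lattice is a sum of
trivial, sign and regular lattices (see \cite[\S 74]{CR}). Hence $F_1$ is
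free over $R$, and its rank is $w+b$.

We have an exact sequence $0\to E(K)\to F\to M\to0$ of complexes. It remains
exact on fixed points, because $H^1(\Z/2,K)=0$. So $F\to M$ and
$F^\theta\to M^\theta\cong L$ are quasi-isomorphisms, compatible with the
inclusions. As $R=\Lambda_2$, we can take $\Delta$ to be the differential of
$F$. $\Box$

\noindent{\bf 4.4 Lemma}. Let $\Lambda$ be $\Lambda_n$ or $\Lambda'_n$, and let
$\Delta\in M_w(\Lambda)$, $u\in\Z^w$ and $N\ge1$. Let
$\eta,\eta'\in\{\pm1\}$, with $\eta=\eta'$ if $n=1$. Then there is a matrix
$\Delta'$ over $\Lambda$, of size at least $N$ and with all integer entries at
most $-N$, such that
\begin{align*}
(\coker\ep(\Delta'),[\one])&\cong(\coker\ep(\Delta),[u]),&
\det\ep(\Delta')&=\eta\,|\det\ep(\Delta)|,\\
(\coker\Delta',[\one])&\cong(\coker\Delta,[Su]),&
\det\Delta'&=\eta'\,|\det\Delta|.
\end{align*}

{\em Proof}. We may add invertible diagonal blocks, and multiply on either
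side by invertible matrices over $\Lambda$. These operations preserve both
cokernels and the map between them induced by $S$. Adding identity blocks,
we may assume that $w\ge N$.

Add one more block $\lambda$, equal to $\pm I$ or, if $n\ge2$, to $\pm$ the
matrix of a transposition. For $n\ge2$ these four choices give all four
values of $(\ep(\lambda),\det\lambda)$. The remaining operations multiply the
two determinants by $-1$ and $(-1)^n$, so we can choose $\lambda$ to obtain
the required signs.

The last basis vector now lies in the image of $\ep(\Delta)$. Multiply on the
left by an integer matrix of determinant one, with scalar blocks, which takes
that vector to $\one$. Then $\one$ lies in the image of $\ep(\Delta)$. So we
may choose the representative $u$ in such a way that $\xi_a:=1-u_a>n$ for
every $a$.

Let $J\in\Lambda$ be the matrix of ones. Let $x$ be the block column with
entries $x_a=J+(\xi_a-n)I$, and let $y$ be the block row with all entries
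$cJ$, where $c$ is a large integer. Form
\[\begin{pmatrix}I&x\\0&I\end{pmatrix}
\begin{pmatrix}\Delta&0\\0&-I\end{pmatrix}
\begin{pmatrix}I&0\\y&I\end{pmatrix}
=\begin{pmatrix}\Delta-xy&-x\\-y&-I\end{pmatrix}.\]
Its cokernel is identified with $\coker\Delta$ by $(z,z')\mapsto z-xz'$. This
sends $\one$ to $S(\one-\xi)=Su$, and the same calculation applies after
taking $\ep$. Finally, add the first block column to the last one, which does
not change the images. Since $x_a\cdot cJ=c\xi_aJ$, all entries are at most
$-N$ when $c$ is large. $\Box$

{\em Proof of Theorem 4.2}. We first prove necessity in 2, 3 and 4. By
Proposition 3.1 and Facts 2.1, we may assume that the morphism is
$\pi_\phi$ for an in-bijective $\phi:V\to W$. Such a $\phi$ is onto on
vertices, because $W$ is strongly connected. In both degrees put
\[i(\delta_w)=\sum_{\phi(v)=w}\delta_v.\]
In-bijectivity says that
$\sum_{\phi(v)=w}A_V(v,v')=A_W(w,\phi(v'))$, which is the equation
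$d_Vi=id_W$. The map $i$ sends $\one$ to $\one$ and is injective modulo every
prime. So it is a pull-back.

If $\phi$ is a graph covering of degree $n$, then out-bijectivity shows in
the same way that $p(\delta_v)=\delta_{\phi(v)}$ is a chain map. It is onto
and $pi=n$, so it is a transfer with $k=0$. If $n=2$, the sequence
$0\to C_W\to C_V\to C_W\to0$ is exact modulo $2$, so the transfer is exact.

For sufficiency, take $\Delta$ and $u$ from Lemma 4.3. Apply Lemma 4.4,
choosing the signs so that $\det\ep(\Delta')=\det d_W$ and
$\det\Delta'=\det d_V$. This is possible because the cokernels determine the
absolute values. Let $U$ and $W'$ be the graphs with $d_U=\Delta'$ and
$d_{W'}=\ep(\Delta')$. Their adjacency matrices are strictly positive and of
size at least two, so they are admissible. By Fact 2.1.2,
\[G_U\cong G_V\qquad\text{and}\qquad G_{W'}\cong G_W.\]

The vertices of $U$ form fibers of size $n$ over the vertices of $W'$. The
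$(a,b)$ block of $A_U^t$ has all row sums equal to $A_{W'}(b,a)$. So each
vertex over $a$ receives exactly $A_{W'}(b,a)$ edges from the fiber over $b$,
and we can define an in-bijective morphism $U\to W'$. If the blocks lie in
$\Lambda_n$, then by K\"onig's theorem this block is a sum of $A_{W'}(b,a)$
permutation matrices. Assigning one of them to each edge from $b$ to $a$
gives a graph covering of degree $n$. Lemma 2.3 completes the proof of 2, 3
and 4.

For 1, apply Lemma 4.4 with $n=1$ twice. We first obtain $W'$ with
$G_{W'}\cong G_W$ and $A_{W'}$ strictly positive. We then obtain $U$ with
$G_U\cong G_V$, with at least as many vertices as $W'$, and with every entry
of $A_U$ larger than every entry of $A_{W'}$. Choose a surjection
$\phi:U^0\to W'^0$. For each pair $v,v'$, map the edges from $v$ to $v'$ onto
the edges from $\phi(v)$ to $\phi(v')$. This morphism is in-surjective and
out-surjective, and Lemma 2.3 applies. $\Box$

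\noindent{\bf 4.5 Remark}. Suppose that $H_0(V)$ and $H_0(W)$ are finite. Then
homotopy classes of chain maps are just homomorphisms between these groups,
and $H_1(\,\cdot\,;\Z/\ell)$ is the $\ell$-torsion of $H_0$. So a pull-back is
an injection $i:H_0(W)\to H_0(V)$ with $i(u_W)=u_V$, and a transfer of degree
$n$ is a surjection $p:H_0(V)\to H_0(W)$ with $pi=n$. If both groups have odd
order, every transfer of degree $2$ is exact.

\bigskip

\S 5. ISOMORPHISM, COMMENSURABILITY AND ABELIAN FELL BUNDLES

\bigskip

Throughout this section the graphs are admissible.

\noindent{\bf 5.1 Theorem}. We have $C^*(V)\cong C^*(W)$ if and only if there
are coverings $G_V\to G_W$ and $G_W\to G_V$.

{\em Proof}. Suppose that the algebras are isomorphic. Then there is an
isomorphism $i:H_0(W)\to H_0(V)$ with $i(u_W)=u_V$. If these groups are
infinite, both determinants vanish and $G_V\cong G_W$. If they are finite,
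choose $n\ge3$ congruent to $1$ modulo their exponent. By Remark 4.5,
$i^{-1}$ is a transfer of degree $n$ for $i$. So $G_V$ covers $G_W$, and by
symmetry $G_W$ covers $G_V$.

Conversely, let the coverings have degrees $n$ and $m$. Their transfers give
surjections $p:H_0(V)\to H_0(W)$ and $p':H_0(W)\to H_0(V)$ with
$p(u_V)=nu_W$ and $p'(u_W)=mu_V$. A surjective endomorphism of a finitely
generated abelian group is injective, so $p$ and $p'$ are isomorphisms. Thus
$pp'$ is an automorphism of $H=H_0(W)$ sending $u_W$ to $mn\,u_W$.

If $u_W$ has infinite order, compare the divisibility of these two elements
in $H$ modulo torsion. This gives $mn=1$, so $p(u_V)=u_W$. If $u_W$ has
finite order $r$, then $n$ is prime to $r$. Choose $n'\equiv n\pmod r$ prime
to the order of the torsion subgroup of $H$. Multiplication by $n'$ on that
subgroup, together with the identity on a complement, is an automorphism
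sending $u_W$ to $nu_W=p(u_V)$. In both cases
$(H_0(V),u_V)\cong(H_0(W),u_W)$, and Fact 2.1.1 applies. $\Box$

\noindent{\bf 5.2 Example}. Let $G_r$ be the Cuntz groupoid, given by one
vertex and $r\ge2$ loops. Here $H_0=\Z/(r-1)$ is generated by the unit. By
Remark 4.5, $G_r$ is an action groupoid of $G_{r'}$ only when $r=r'$, although
it fibers over every $G_{r'}$. It has a self-covering of degree $n$ exactly
when $n$ is prime to $r-1$.

Now consider the graphs $U$ and $W$ with
\[A_U=\begin{pmatrix}1&1&0&0\\1&0&1&0\\0&1&0&1\\0&0&1&1\end{pmatrix},\qquad
A_W=\begin{pmatrix}1&1\\1&1\end{pmatrix}.\]
We have $\det d_U=1$ and $\det d_W=-1$. So $G_W\cong G_2$, while $G_U$ is
isomorphic to the groupoid of the Cuntz splice of the two-loop graph, and
$G_U\not\cong G_2$. Reversing the order of the vertices is a free involution
of $U$ with quotient $W$, so $G_U$ is a double covering of $G_2$. By Theorem
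4.2, each of these two groupoids covers the other in every degree $n\ge2$.

Call two graph groupoids {\em commensurable} if the groupoid of some
admissible graph covers both.

\noindent{\bf 5.3 Theorem}. The groupoids $G_{W_1}$ and $G_{W_2}$ are
commensurable if and only if $u_{W_1}$ and $u_{W_2}$ both have finite order or
both have infinite order. In that case the two coverings may be taken to
have the same degree.

{\em Proof}. If $G_V$ covers $G_W$ with degree $n$, then $i_*u_W=u_V$ and
$p_*u_V=nu_W$. So $u_V$ has finite order exactly when $u_W$ does. This gives
necessity.

For sufficiency write $C_j=C_{W_j}$ and $u_j=u_{W_j}$. We find $m\ge3$ and
chain maps $\alpha:C_1\to C_2$ and $\beta:C_2\to C_1$ with
\[\alpha_*u_1=mu_2,\qquad \beta_*u_2=mu_1.\]
If both orders are finite, let $m$ be a common multiple of them and let
$\alpha=\beta=0$. Otherwise choose $f_j:H_0(W_j)\to\Z$ with $f_j(u_j)=c_j>0$,
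and let $m$ be a multiple of $c_1c_2$. By Fact 2.1.3 there is a chain map
$\alpha$ inducing $x\mapsto(m/c_1)f_1(x)u_2$, and we define $\beta$
symmetrically.

Let $Q$ be the complex $\Z^N\xrightarrow{0}\Z^N$, with $N$ at least the number
of vertices of either graph. Let $\iota_j:C_j\to Q$ be a coordinate inclusion
in degree $1$ and zero in degree $0$. It is a chain map, injective on
$H_1(\,\cdot\,;\Z/\ell)$ for every $\ell$. Put $C=C_1\oplus C_2\oplus Q$ and
\[i_1=(m,\alpha,\iota_1):C_1\to C,\qquad i_2=(\beta,m,\iota_2):C_2\to C.\]
Both maps send the marked class to $u=(mu_1,mu_2,0)$. The projection
$p_j:C\to C_j$ is onto and satisfies $p_ji_j=m$. By Lemma 4.4 with $n=1$,
there is an admissible graph $V$ with $(H_0(V),u_V)\cong(H_0(C),u)$. By Fact
2.1.3 and Theorem 4.2, $G_V$ covers each $G_{W_j}$ with degree $m$. $\Box$

In particular, any two Cuntz groupoids are commensurable, although distinct
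ones never cover each other.

Finally, we return to Fell bundles. By \cite[Theorem 3.4]{DKR} and the first
part of Theorem 4.2, $C^*(V)$ is the C*-algebra of a Fell bundle over $G_W$
for every $V$ and $W$. The situation is rigid if we ask for an abelian bundle
whose restriction to the units gives the diagonal $C(X_V)$.

\noindent{\bf 5.4 Corollary}. There is a saturated abelian Fell bundle $E$
over $G_W$ with
\[\bigl(C^*_r(E),\,C_0(E^0)\bigr)\cong\bigl(C^*(V),\,C(X_V)\bigr)\]
if and only if $G_V$ covers $G_W$. For any such bundle, the fibers over the
units have the same finite dimension $n$. The values of $n$ which occur are
those given by Theorem 4.2, together with $n=1$ when $G_V\cong G_W$.

{\em Proof}. A covering of degree $n$ gives such a bundle, with fibers
$\mathbb C^n$ over the units, by \cite[Theorem 3.4 and Example 5.2]{DKR}.

Conversely, let $E$ be given. The proof of \cite[Theorem 5.6]{DKR} provides a
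covering $G\to G_W$ and a Fell line bundle $\mathcal L$ over $G$ with
$C^*_r(\mathcal L)\cong C^*_r(E)$. Here $G^0$ is the spectrum of $C_0(E^0)$,
and the isomorphism identifies $C_0(G^0)$ with $C_0(E^0)$. The groupoid $G$ is
second countable and Hausdorff. It is topologically principal because $G_W$
is and the covering is open. By Renault's reconstruction theorem \cite{Re},
both $G$ and $G_V$ are the Weyl groupoid of the given pair, so $G\cong G_V$.
The fiber of $E$ over a unit is the algebra of functions on its preimage in
$G^0$. The remaining assertions follow from Proposition 3.1 and Theorem 4.2.
$\Box$

\end{document}
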